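\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{algorithm}
\usepackage[colorlinks,urlcolor=blue,citecolor=blue,linkcolor=blue]{hyperref}

\DeclareMathOperator{\nnz}{\mathtt{nnz}}
\DeclareMathOperator{\E}{\mathbf{E}}
\DeclareMathOperator{\prob}{\mathbf{P}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\diag}{diag}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\norm}[1]{\|#1\|}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Short Proofs of Input Sparsity and Hardness\\
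for Robust Subspace Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix $p\in[1,2)$. Given the $n$ rows of a matrix $A\in\R^{n\times d}$, robust
subspace approximation asks for a $k$-dimensional subspace with the smallest sum
of $p$-th powers of distances to those rows. We give short, self-contained
proofs of the two main theorems of Clarkson and Woodruff (FOCS, 2015) on this
problem.
\begin{enumerate}
\item A $(1+\eps)$-approximate subspace can be found in
\[
O(\nnz(A))+(n+d)\poly(k/\eps)+\exp(\poly(k/\eps))
\]
time, where $\nnz(A)$ counts the nonzero entries of $A$. Our algorithm sketches
the columns once, samples the rows once, and solves a list of weighted
least-squares problems. It needs no bicriteria solution, residual sampling, or
polynomial system solver, and its analysis needs no nets, chaining, or Lewis
weights.
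\item Finding a $(1+1/\poly(d))$-approximate subspace is NP-hard. Our reduction
uses only points of the form $e_i$ and $e_i+e_j$.
\end{enumerate}
\end{abstract}

\section{Introduction}

An instance of \textsf{Subspace Approximation} consists of points
$a_1,\ldots,a_n\in\R^d$, which form the rows of a matrix $A$, and an integer
$k\in\{1,\ldots,d\}$. The goal is a $k$-dimensional linear subspace $F$
minimizing
\[
\cost(F)\equiv\sum_{i=1}^n\dist(a_i,F)^p .
\]
For $p=2$ the singular value decomposition (SVD) solves the problem. We consider
$p\in[1,2)$, where outliers have less influence on the answer \cite{dzhz06}.

Shyamalkumar and Varadarajan \cite{sv07} obtained a $(1+\eps)$-approximation in
$nd\exp(\poly(k/\eps))$ time. Later work \cite{dv07,fmsw10,fl11} separated the
exponential term from the input size, leaving a leading term of
$nd\,\poly(k/\eps)$. Clarkson and Woodruff \cite{cw15} lowered the leading term
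to $O(\nnz(A))$. They also proved NP-hardness for $p\in[1,2)$, complementing the
results for $p>2$ in \cite{dtv11,grsw12}.

The algorithm of \cite{cw15} has five stages. It sketches the columns of $A$, a
step analyzed through ``lopsided'' embeddings. It samples rows to get a
$\poly(k)$-factor bicriteria solution. It samples again, by estimated distances
to that solution, adapting an argument of Deshpande and Varadarajan \cite{dv07}.
It then sketches and samples once more. Finally, it calls the decision procedure
of Basu, Pollack, and Roy \cite{bpr96}. The first and third rounds of sampling
are analyzed with nets.

Several of these stages have since been revisited. For $p=1$, Feng, Kacham, and
Woodruff \cite{fkw21} simplified the bicriteria stage, while keeping the
residual sampling that follows it. Strong coresets \cite{sw18,hv20,wy25,lmw26}
give another way to shrink the input. The sharpest of these, due to Lin,
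Mirrokni, and Woodruff \cite{lmw26}, combines a bicriteria solution, Lewis
weights, and entropy bounds for empirical processes. The work closest to ours is
that of Woodruff and Yasuda \cite{wy24}. They showed that multiple-response
$\ell_p$ regression can be solved from a row sample that is chosen without
looking at the responses, and whose size does not depend on their number. They
applied this to subspace approximation through Dvoretzky's theorem. Their proof
builds on the analysis of Lewis weight sampling in \cite{mmwy22}. The time
bounds in these papers carry logarithmic factors, and a separate algorithm is
still needed for the reduced instance.

\subsection{Our Contributions}

We reprove Theorems~1 and~2 of \cite{cw15}. The first is the algorithm.

\begin{theorem}\label{thm alg}
Fix a real $p\in[1,2)$ and a constant $\delta\in(0,1)$. For any $k\ge1$ and
$\eps\in(0,1)$, there is an algorithm that takes
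\[
O(\nnz(A))+(n+d)\poly(k/\eps)+\exp(\poly(k/\eps))
\]
time and, with probability at least $1-\delta$, returns a $k$-dimensional
subspace whose cost is at most $1+\eps$ times the optimum. Without the
exponential term, it finds $\poly(k/\eps)$ rows of $A$ whose span, with the same
probability, contains a subspace of dimension at most $k$ meeting this cost
bound.
\end{theorem}

In \cite{cw15} the exponent $p$ is rational, so that the cost can be expressed
by polynomial constraints. We do not need that restriction. The second theorem
is the hardness result.

\begin{theorem}\label{thm hard}
For each $p\in[1,2)$ there is $c_p>0$ such that it is NP-hard to approximate
\textsf{Subspace Approximation} within a factor of $1+c_p/d^7$. This holds even
for $O(d^7)$ points in $\{0,1\}^d$, each with at most two nonzero coordinates.
\end{theorem}

(For $p=1$ and $k=d-1$, the problem includes that of computing the Euclidean
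distortion of a subspace of $\ell_1$. For the latter, Bhattiprolu \cite{b26}
rules out far larger factors, under a stronger complexity assumption.)

Beyond basic linear algebra and probability, we use three textbook facts:
Auerbach's lemma, symmetrization, and the scalar contraction principle. Each has
a proof of a few lines, which we include. We have not optimized the polynomials,
and our sample is much larger than those in \cite{wy24,wy25,lmw26}. We do not
treat the further results of \cite{cw15} on general $M$-estimators.

\subsection{Technical Overview: Hardness}

As in \cite{cw15}, we reduce from \textsf{Clique}, and use many copies of
$e_1,\ldots,e_d$ to force the solution close to a coordinate subspace. The
encoding of the graph is different. For each edge $\{i,j\}$ we merge one copy of
$e_i$ and one copy of $e_j$ into the point $e_i+e_j$. For a coordinate subspace,
the merge saves $2-2^{p/2}>0$ if both coordinates are omitted, and saves nothing
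otherwise. So the cost counts the edges among the omitted coordinates exactly.
The graph need not be regular, and no series expansions are needed.

\subsection{Technical Overview: Algorithms}

\paragraph{Dimensionality reduction.}
For a sparse embedding $R$ with $\poly(k/\eps)$ columns, some rank-$k$ matrix of
the form $ARX$ approximates $A$ almost optimally. This is the first step of
\cite{cw15}. We prove it by writing down the least-squares solution of Sarl\'os
\cite{s06} and bounding its error row by row, using one second moment.

\paragraph{Point reduction.}
What remains is a rank-constrained regression of $A$ on the thin matrix $AR$. We
sample rows according to their norms in a well-conditioned basis of $AR$
\cite{c05,ddhkm09}. Such a sample need not preserve costs, but it does control
\emph{differences} of costs. This idea comes from active regression
\cite{cd21,ppp21,mmwy22,wy24}, and our Lemma~\ref{lem sample} is a
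quantitatively weaker relative of the results of \cite{wy24}.

The main simplification is its proof. A squared residual $\norm{xY-y}^2$ is an
affine function of the pair $(YY^\top,Y)$. Bounding the Rademacher average of
such functions takes only the Cauchy--Schwarz inequality, in any dimension, as
in the analysis of $k$-means in \cite{bdl08}. To pass from squares to $p$-th
powers, we make the function $z\mapsto z^{p/2}$ Lipschitz by flattening it near
zero, at a threshold that grows with $\norm{y}$. The resulting variance involves
the moment of order $2p-2$ of $\norm{y}$. Since $2p-2\le p$, that moment is
bounded by the optimal cost. Thus rows with large residuals need no separate
treatment, and residuals never have to be estimated.

\paragraph{Solving small problems.}
For $p\le2$, a sum of $p$-th powers is, after normalization, a minimum of
weighted sums of squares. This is the principle behind iteratively reweighted
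least squares, used for subspaces in \cite{dzhz06,lm18}. On a small sample we
can try all weights from a grid, with one SVD for each.

\section{Notation and Terminology}

The exponent $p\in[1,2)$ is fixed, and $O()$ and $\poly()$ may depend on it. We
count real arithmetic operations, including powers and draws of uniform random
numbers, and we treat QR factorizations and SVDs as exact, at their usual cost.

Let $[n]\equiv\{1,\ldots,n\}$. For a matrix $M$, we write $M_{i*}$ for row $i$,
$M^+$ for the pseudoinverse, and $[M]_k$ for the SVD truncated to rank $k$. An
unmarked norm $\norm{\cdot}$ is the Euclidean norm of a vector or the operator
norm of a matrix. The Frobenius norm and inner product are $\norm{\cdot}_F$ and
$\langle\cdot,\cdot\rangle$.

\begin{definition}[$\norm{\cdot}_v$, $\Delta^*$, $\eta$]
Following \cite{cw15}, let
$\norm{M}_v\equiv(\sum_i\norm{M_{i*}}^p)^{1/p}$. Let $\Delta^*$ be the $p$-th
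root of the optimal cost. Given $\eps,\delta\in(0,1)$, let
$\eta\equiv\eps\delta/10$.
\end{definition}

The function $\norm{\cdot}_v$ is a norm, and
$\norm{MZ}_v\le\norm{M}_v\norm{Z}$. If the rows of $M$ lie in $F$, then
$\cost(F)\le\norm{M-A}_v^p$.

\begin{fact}[Auerbach's lemma]\label{fact auerbach}
Every $r$-dimensional subspace of $\R^n$ is the column space of a matrix
$W\in\R^{n\times r}$ whose columns have unit $\ell_p$ norm, and for which
$\norm{z}_\infty\le\norm{Wz}_p$ for all $z\in\R^r$.
\end{fact}

\begin{proof}
Choose $r$ vectors of unit $\ell_p$ norm in the subspace whose determinant, in
some fixed basis, has the largest absolute value. For $z\ne0$, replacing the
$j$-th one by $Wz/\norm{Wz}_p$ multiplies the determinant by $z_j/\norm{Wz}_p$.
\end{proof}

\begin{fact}[symmetrization and contraction; see \cite{lt91,ssbd14}]
\label{fact rad}
Let $\sigma_1,\ldots,\sigma_N$ be independent uniform signs.
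\begin{enumerate}[(i)]
\item Let $\xi_1,\ldots,\xi_N$ be i.i.d.\ with finite support and independent of
the signs, and let $\Psi$ be a uniformly bounded family of real functions. Then
\[
\E\sup_{\psi\in\Psi}\Bigl(\E\psi(\xi_1)-\frac1N\sum_j\psi(\xi_j)\Bigr)
\le\frac2N\E\sup_{\psi\in\Psi}\sum_j\sigma_j\psi(\xi_j).
\]
\item If $\cZ\subset\R^N$ is bounded and $g_j\colon\R\to\R$ is $L_j$-Lipschitz
for each $j$, then
\[
\E\sup_{z\in\cZ}\sum_j\sigma_jg_j(z_j)\le\E\sup_{z\in\cZ}\sum_j\sigma_jL_jz_j.
\]
\end{enumerate}
\end{fact}

\begin{proof}
For (i), take independent copies $\xi'_j$. By Jensen's inequality the left side
is at most $\frac1N\E\sup_\psi\sum_j(\psi(\xi'_j)-\psi(\xi_j))$. By symmetry we
may multiply term $j$ by $\sigma_j$. Now split the supremum in two.

For (ii), replace one $g_j$ at a time. Fix the other signs, and let $a(z)$ be
the sum of the other terms. Averaging over $\sigma_j$ gives
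$\frac12\sup_{z,z'}(a(z)+a(z')+g_j(z_j)-g_j(z'_j))$, which is at most
$\frac12\sup_{z,z'}(a(z)+a(z')+L_j|z_j-z'_j|)$. Since $z$ and $z'$ can be
swapped, the absolute value can be dropped. The result is the same average with
$L_jz_j$ in place of $g_j(z_j)$.
\end{proof}

\section{Sparse embeddings for dimensionality reduction}

A \emph{sparse embedding} $R\in\R^{d\times m}$ \cite{ccf02,cw13} has one nonzero
entry in each row $l$, a uniform sign $\sigma_l$ placed in a uniform column
$\pi(l)$. All these choices are independent. For row vectors $x$ and $y$,
\[
xRR^\top y^\top-xy^\top
=\sum_{l<l'}\sigma_l\sigma_{l'}\mathbf{1}[\pi(l)=\pi(l')]\,(x_ly_{l'}+x_{l'}y_l).
\]
The summands have mean zero and are uncorrelated, so
\begin{equation}\label{eq moment}
\E\,(xRR^\top y^\top-xy^\top)^2
=\frac1m\sum_{l<l'}(x_ly_{l'}+x_{l'}y_l)^2\le\frac2m\norm{x}^2\norm{y}^2 .
\end{equation}

\begin{lemma}\label{lem sketch}
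If $m\ge k^2/\eta^2$, then with probability at least $1-2\delta$ there is $X_0$
of rank at most $k$ with $\norm{ARX_0-A}_v\le(1+\eps)\Delta^*$.
\end{lemma}

\begin{proof}
Let $V\in\R^{d\times k}$ be an orthonormal basis of an optimal subspace, and let
$B\equiv A-AVV^\top$. Then $BV=0$ and $\norm{B}_v=\Delta^*$. Put
$G\equiv V^\top RR^\top V$. By \eqref{eq moment} and Jensen's inequality,
\[
\E\norm{G-I}_F^2\le\frac{2k^2}m\le2\eta^2,
\qquad
\E\norm{B_{i*}RR^\top V}^p\le\Bigl(\frac{2k}m\Bigr)^{p/2}\norm{B_{i*}}^p .
\]
Summing the second bound over $i$ gives
$\E\norm{BRR^\top V}_v\le\sqrt2\,\eta\Delta^*$. By Markov's inequality, with
probability at least $1-2\delta$ we have both $\norm{G-I}\le1/2$ and
$\norm{BRR^\top V}_v\le\eps\Delta^*/2$. In that case $\norm{G^{-1}}\le2$. Take
$X_0\equiv R^\top VG^{-1}V^\top$. Substituting $A=AVV^\top+B$ gives
\[
ARX_0-A=BRR^\top VG^{-1}V^\top-B,
\]
and the triangle inequality finishes the proof.
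\end{proof}

\section{Sampling matrices for multiple regression}

\subsection{Well-Conditioned Bases}

We need a well-conditioned basis in time linear in $n$, with no logarithmic
factor. Such bases are known \cite{mm13,wz13}, and we give a direct proof so as
not to rely on $\ell_p$ subspace embeddings. The heavy-tailed row scaling, and
the use of Auerbach's lemma to bound its dilation, follow
\cite{sw11,mm13,wz13}. In place of a lower bound on the embedding we use a
leave-one-out argument, in the spirit of \cite{clmmps15}.

\begin{lemma}\label{lem basis}
Let $C\in\R^{n\times m}$ be nonzero, and let $K\equiv4m^3/((2-p)\delta^2)$. In
$n\,\poly(m)$ time we can compute a basis $U$ of the column space of $C$ with
$\norm{U}_v=1$ such that, with probability at least $1-2\delta$,
\begin{equation}\label{eq cond}
\norm{Y}_F\le K\norm{UY}_v\qquad\text{for all conformable matrices }Y.
\end{equation}
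\end{lemma}

\begin{proof}
Let $\cC$ be the column space of $C$. Draw $t_1,\ldots,t_n$ independently and
uniformly from $(0,1)$, and put $D\equiv\diag(t_i^{-1/p})$. From a QR
factorization of $DC$, compute a basis $H$ of $\cC$ such that $DH$ has
orthonormal columns. Return $U\equiv H/\norm{H}_v$.

We first bound $\norm{H}_v$. The numbers
$\ell_i\equiv t_i^{-2/p}\norm{H_{i*}}^2$ sum to $\dim\cC\le m$. Fix $i$ with
$C_{i*}\ne0$ (the other rows of $H$ vanish), and condition on the $t_j$ with
$j\ne i$. Since $\norm{DHx}=\norm{x}$ for all $x$,
\[
\norm{H_{i*}}^2=\max_{0\ne y\in\cC}\frac{y_i^2}{\norm{Dy}^2}
=\frac1{t_i^{-2/p}+\gamma},
\qquad\text{where}\quad
\gamma\equiv\min_{y\in\cC,\ y_i=1}\ \sum_{j\ne i}t_j^{-2/p}y_j^2
\]
does not depend on $t_i$. Let $s\equiv(1+\gamma)^{-p/2}\le1$. We always have
$\norm{H_{i*}}^p\le s$. With probability $s$ we have $t_i\le s$, and then
$\ell_i\ge1/2$. Hence $\E\norm{H_{i*}}^p\le2\E\ell_i$. Summing gives
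$\E\norm{H}_v^p\le2m$, so $\norm{H}_v\le2m/\delta$ with probability at least
$1-\delta$.

Next let $W$ be a basis of $\cC$ as in Fact~\ref{fact auerbach}, fixed
independently of $D$. Since $p\le2$, we have
$\norm{W}_v^p\le\sum_{i,j}|W_{ij}|^p\le m$. For $x>0$,
\[
\E\min\{1,x^2t_i^{-2/p}\}\le x^p+x^2\int_{x^p}^\infty t^{-2/p}\,dt
=\frac{2x^p}{2-p}.
\]
So for $\lambda\equiv2m/((2-p)\delta)\ge1$,
\[
\prob\{\norm{DW}_F>\lambda\}
\le\sum_i\E\min\{1,t_i^{-2/p}\norm{W_{i*}}^2/\lambda^2\}
\le\frac{2m}{(2-p)\lambda^p}\le\delta .
\]

Suppose $\norm{H}_v\le2m/\delta$ and $\norm{DW}_F\le\lambda$. Given $Y$, write
$HY=WZ$. For every unit vector $x$ we have
$\norm{Zx}_\infty\le\norm{WZx}_p\le\norm{WZ}_v$, so every row of $Z$ has norm at
most $\norm{HY}_v$. Therefore
\[
\norm{Y}_F=\norm{DHY}_F=\norm{DWZ}_F\le\lambda\sqrt m\,\norm{HY}_v
\le K\norm{UY}_v.\qedhere
\]
\end{proof}

\subsection{Sampling Matrices}

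\begin{definition}[sampling matrix]
Let $U\in\R^{n\times r}$ have $\norm{U}_v=1$. A \emph{sampling matrix for $U$}
is a matrix $S\in\R^{N\times n}$ with independent rows, each equal to
$e_i/(N^{1/p}\norm{U_{i*}})$ with probability $\norm{U_{i*}}^p$.
\end{definition}

\begin{lemma}\label{lem sample}
Suppose $\norm{U}_v=1$ and \eqref{eq cond} holds with $K\ge1$. Fix
$B\in\R^{n\times d}$, and let $S$ be a sampling matrix for $U$ with
$N\ge(60K^2/\eta^2)^2$ rows. With probability at least $1-\delta$, every
$Y\in\R^{r\times d}$ with
\begin{equation}\label{eq near}
\norm{S(UY-B)}_v^p\le(1+\eta)\norm{SB}_v^p
\end{equation}
has $\norm{UY-B}_v^p\le(1+\eps)\norm{B}_v^p$.
\end{lemma}

\begin{proof}
Define the true and sampled cost differences
\[
f(Y)\equiv\norm{UY-B}_v^p-\norm{B}_v^p,\qquad
\hat f(Y)\equiv\norm{S(UY-B)}_v^p-\norm{SB}_v^p .
\]
We assume $\norm{B}_v\le1$, and show that with probability at least $1-\delta$,
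\eqref{eq near} implies $f(Y)\le\eps$. For $B\ne0$, the lemma follows by scaling
to $\norm{B}_v=1$. For $B=0$ it follows because the solutions of \eqref{eq near}
are then closed under scaling.

Let $\cB\equiv\{Y:\norm{UY}_v\le3\}$ and
$\Phi\equiv\sup_{Y\in\cB}(f(Y)-\hat f(Y))$. Taking $Y=0$ shows $\Phi\ge0$. We
claim that $\E\Phi\le9\eta$.

If the $j$-th draw is index $i$, put $x_j\equiv U_{i*}/\norm{U_{i*}}$ and
$y_j\equiv B_{i*}/\norm{U_{i*}}$. Then $\norm{x_j}=1$ and $\E\norm{y_j}^p\le1$.
By Minkowski's inequality, $s_j\equiv1+\norm{y_j}$ has $\E s_j^p\le2^p\le4$.
Also, $\hat f(Y)$ is the average of the $N$ terms
\[
\psi_j(Y)\equiv\norm{x_jY-y_j}^p-\norm{y_j}^p .
\]
Each term has mean $f(Y)$, since rows with $U_{i*}=0$ contribute nothing to $f$.

Expanding the square gives
$\norm{x_jY-y_j}^2=\norm{y_j}^2+\langle\phi_j,\theta(Y)\rangle$, for the block
matrices
\[
\phi_j\equiv[\,x_j^\top x_j\ \ \ x_j^\top y_j\,],\qquad
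\theta(Y)\equiv[\,YY^\top\ \ \ {-2Y}\,].
\]
Here $\norm{\phi_j}_F\le s_j$. For $Y\in\cB$, \eqref{eq cond} gives
$\norm{Y}_F\le3K$, and so $\norm{\theta(Y)}_F\le15K^2$. Now let
\[
g_j(z)\equiv\max\{\norm{y_j}^2+z,\ (\eta s_j)^2\}^{p/2}-\norm{y_j}^p .
\]
This function is Lipschitz with constant $L_j\equiv(\eta s_j)^{p-2}$. Using
$\eta\le1\le s_j$ and $1\le p\le2$, we have
\[
|\psi_j(Y)-g_j(\langle\phi_j,\theta(Y)\rangle)|\le\eta s_j^p,
\qquad
L_j^2\norm{\phi_j}_F^2\le\eta^{2p-4}s_j^{2p-2}\le s_j^p/\eta^2 .
\]
Apply Fact~\ref{fact rad}(i), replace $\psi_j$ by $g_j$, and apply
Fact~\ref{fact rad}(ii) conditionally on the sample:
\begin{align*}
\E\Phi
&\le\frac2N\E\sup_{Y\in\cB}\sum_j\sigma_j\psi_j(Y)\\
&\le8\eta+\frac2N\E\sup_{Y\in\cB}\sum_j\sigma_j\,g_j(\langle\phi_j,\theta(Y)\rangle)\\
&\le8\eta+\frac2N\E\sup_{Y\in\cB}\Bigl\langle\sum_j\sigma_jL_j\phi_j,\ \theta(Y)\Bigr\rangle\\
&\le8\eta+\frac{30K^2}N\Bigl(\sum_j\E L_j^2\norm{\phi_j}_F^2\Bigr)^{1/2}
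 &&\text{by Cauchy--Schwarz}\\
&\le8\eta+\frac{60K^2}{\eta\sqrt N}\ \le\ 9\eta .
\end{align*}
This proves the claim.

Since $\E\norm{SB}_v^p\le1$ and $10\eta=\eps\delta$, Markov's inequality gives
$\Phi+\eta\norm{SB}_v^p\le\eps$ with probability at least $1-\delta$. Assume
this holds. Condition \eqref{eq near} says that
$\hat f(Y)\le\eta\norm{SB}_v^p$, so any $Y\in\cB$ satisfying it has
$f(Y)\le\eps$.

Finally, no $Y\notin\cB$ satisfies \eqref{eq near}. Indeed, $\hat f$ is convex,
so the solutions of \eqref{eq near} form a convex set, which contains $0$. If it
had a point outside $\cB$, it would have a point $Y'$ with $\norm{UY'}_v=3$. But
then $f(Y')\ge(3-1)^p-1\ge1>\eps$, although $Y'\in\cB$.
\end{proof}

\section{Main Algorithm}

The algorithm calls a procedure $\textsc{SmallApprox}(\hat U,\hat A,k,\eta)$,
given in Theorem~\ref{thm small} below. That procedure minimizes
$\norm{\hat UX-\hat A}_v^p$ over $X$ of rank at most $k$, up to a factor of
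$1+\eta$.

\begin{algorithm}[H]
\caption{$\textsc{Approx}(A,k,\eps,\delta)$}
\label{alg main}
{\bf Input:} $A\in\R^{n\times d}$, $k\in[d]$, and $\eps,\delta\in(0,1)$\\
{\bf Output:} an orthonormal basis of a $k$-dimensional subspace of $\R^d$
\begin{enumerate}
\item Compute $AR$, for a sparse embedding $R$ with $m=\lceil k^2/\eta^2\rceil$
columns. If $AR=0$, return any $k$-dimensional subspace.
\item Compute a basis $U$ of the column space of $AR$ as in
Lemma~\ref{lem basis}.
\item Draw a sampling matrix $S$ for $U$ with $N=\lceil(60K^2/\eta^2)^2\rceil$
rows, for the $K$ of that lemma.
\item Let $\tilde X\gets\textsc{SmallApprox}(SU,SA,k,\eta)$.
\item {\bf return} a $k$-dimensional subspace $F$ containing the rows of
$\tilde X$.
\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm alg}]
Assume the event of Lemma~\ref{lem sketch}. If $AR=0$, then
$\norm{A}_v\le(1+\eps)\Delta^*$, and every subspace costs at most
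$\norm{A}_v^p\le(1+\eps)^p(\Delta^*)^p$. Otherwise, assume also the event of
Lemma~\ref{lem basis}. Since $U$ and $AR$ have the same column space, there is
$X_1$ of rank at most $k$ such that $B\equiv A-UX_1$ has
$\norm{B}_v\le(1+\eps)\Delta^*$. We choose $X_1$ before $S$ is drawn.

Let $Y\equiv\tilde X-X_1$, so that $UY-B=U\tilde X-A$. Comparing $\tilde X$ with
$X_1$ in Theorem~\ref{thm small} gives exactly \eqref{eq near}. By
Lemma~\ref{lem sample}, with total failure probability at most $5\delta$,
\[
\cost(F)\le\norm{U\tilde X-A}_v^p\le(1+\eps)\norm{B}_v^p
\le(1+\eps)^{1+p}(\Delta^*)^p\le(1+7\eps)(\Delta^*)^p .
\]
Running the algorithm with $\eps/7$ and $\delta/5$ gives the stated guarantee.
The same bound holds for the row space of $\tilde X$, which lies in the span of
the $N$ rows chosen in Step~3.

For constant $\delta$, the parameters $m$, $K$, and $N$ are $\poly(k/\eps)$.
Step~1 takes $O(\nnz(A)+nm+d)$ time. Steps~2 and~3, forming $SU$ and $SA$, and
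Step~5 take $(n+d)\poly(k/\eps)$ time. Step~4 takes
$d\,\poly(k/\eps)+\exp(\poly(k/\eps))$ time by Theorem~\ref{thm small}.
\end{proof}

\section{Algorithm for Small Problems}

\begin{theorem}\label{thm small}
Given $\hat U\in\R^{N\times r}$, $\hat A\in\R^{N\times d}$, $k\ge1$, and
$\eta\in(0,1)$, in $(d+(N/\eta+2)^N)\,\poly(N+r)$ time we can find $\tilde X$ of
rank at most $k$, with rows in the row space of $\hat A$, such that
\[
\norm{\hat U\tilde X-\hat A}_v^p\le(1+\eta)\norm{\hat UX-\hat A}_v^p
\qquad\text{for all $X$ of rank at most $k$.}
\]
\end{theorem}

\begin{proof}
Projecting the rows of $X$ onto the row space of $\hat A$ increases neither its
rank nor $\norm{\hat UX-\hat A}_v$. So we may work in an orthonormal basis of
that space, and assume $d\le N$. The changes of basis take $d\,\poly(N+r)$ time.

Let $L\equiv\lceil N/\eta\rceil$. For each $w\in[L+1]^N$, put
$D_w\equiv\diag(w_j^{1/2-1/p})$, and compute a minimizer $X_w$ of
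$\norm{D_w(\hat UX-\hat A)}_F$ over matrices of rank at most $k$. By the
Pythagorean and Eckart--Young theorems, one minimizer is
$P^+[PP^+D_w\hat A]_k$, where $P\equiv D_w\hat U$. Return the $X_w$ for which
$\norm{\hat UX_w-\hat A}_v$ is smallest. The time bound is immediate.

Write $|w|\equiv\sum_jw_j$. For any $M$ with $N$ rows, the power mean inequality
gives
\begin{equation}\label{eq mean}
\frac{\norm{M}_v^p}{|w|}
=\sum_j\frac{w_j}{|w|}\cdot\frac{\norm{M_{j*}}^p}{w_j}
\le\Biggl(\sum_j\frac{w_j}{|w|}
\Bigl(\frac{\norm{M_{j*}}^p}{w_j}\Bigr)^{2/p}\Biggr)^{p/2}
=\Bigl(\frac{\norm{D_wM}_F^2}{|w|}\Bigr)^{p/2}.
\end{equation}
Fix $X$ of rank at most $k$, and let $M\equiv\hat UX-\hat A$ and
$c\equiv\norm{M}_v^p$. Choose $w_j\equiv1+\lfloor L\norm{M_{j*}}^p/c\rfloor$, or
$w_j\equiv1$ if $c=0$. Then $w\in[L+1]^N$ and $|w|\le L+N$. Moreover
$\norm{M_{j*}}^p/w_j\le c/L$ for all $j$, so the right side of \eqref{eq mean}
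is at most $c/L$. By the choice of $X_w$, that side does not increase when $M$
is replaced by $\hat UX_w-\hat A$. Hence
\[
\norm{\hat UX_w-\hat A}_v^p\le|w|\,c/L\le(1+\eta)c.\qedhere
\]
\end{proof}

\section{Hardness}

Take an instance of \textsf{Clique} \cite{k72}, consisting of a graph with
vertex set $[d]$ and edge set $E$, and a target size $h$ with $2\le h<d$. Put
\[
k\equiv d-h,\qquad \kappa\equiv2-2^{p/2}\in(0,1),\qquad w\equiv C_pd^6,
\]
where $C_p$ is a fixed integer with $12/\sqrt{(2-p)C_p}\le\kappa/3$. Start with
$w$ copies of each $e_i$. For each edge $\{i,j\}$, replace one copy of $e_i$ and
one copy of $e_j$ by the single point $e_i+e_j$.

For a $k$-dimensional subspace $F$, let $Q$ be the orthogonal projection onto
$F^\perp$, which has rank $h$. Then
\[
\cost(F)=w\sum_i\norm{e_iQ}^p-\sum_{\{i,j\}\in E}\gamma_{ij}(Q),
\qquad
\gamma_{ij}(Q)\equiv\norm{e_iQ}^p+\norm{e_jQ}^p-\norm{(e_i+e_j)Q}^p .
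\]
For $T\subseteq[d]$, let $Q_T$ project onto the coordinates in $T$. We have
$\gamma_{ij}(Q_T)=\kappa$ if $i,j\in T$, and $\gamma_{ij}(Q_T)=0$ otherwise. So
a clique of size $h$ gives a subspace of cost
\[
\Gamma\equiv wh-\kappa\binom h2 .
\]

\begin{lemma}\label{lem round}
If $\cost(F)\le\Gamma+\kappa/3$, then $T\equiv\{i:Q_{ii}>1/2\}$ is a clique of
size $h$.
\end{lemma}

\begin{proof}
The numbers $x_i\equiv Q_{ii}=\norm{e_iQ}^2$ lie in $[0,1]$ and sum to $h$. We
have $\cost(F)\le wh$, $\gamma_{ij}(Q)\le2$, and $|E|\le d^2/2$, so
$\sum_i(x_i^{p/2}-x_i)\le d^2/w$. The convex function $x^{p/2-1}$ lies above its
tangent at $1$, and so for $x\in[0,1]$,
\[
x^{p/2}-x\ge(1-p/2)\,x(1-x)\ge\frac{2-p}4\min\{x,1-x\}.
\]
Row $i$ of $Q-Q_T$ has squared norm $1-x_i$ if $i\in T$, and $x_i$ otherwise.
Therefore
\[
\norm{Q-Q_T}_F^2=\sum_i\min\{x_i,1-x_i\}\le\rho^2,
\qquad\text{where}\quad\rho^2\equiv\frac{4d^2}{(2-p)w}.
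\]
Our choice of $C_p$ gives $6d^2\rho\le\kappa/3$, so $\rho<1$. The sum above is
also at least $\bigl||T|-h\bigr|$, and hence $|T|=h$.

For $a\in\{e_i,e_j,e_i+e_j\}$, the norms $\norm{aQ}$ and $\norm{aQ_T}$ lie in
$[0,\sqrt2]$ and differ by at most $\sqrt2\rho$. Their $p$-th powers therefore
differ by at most $4\rho$, so $\gamma_{ij}(Q)\le\gamma_{ij}(Q_T)+12\rho$. Let
$e(T)$ be the number of edges inside $T$. Since $\sum_ix_i^{p/2}\ge h$,
\[
\Gamma+\kappa/3\ \ge\ \cost(F)\ \ge\ wh-\kappa\,e(T)-6d^2\rho
\ \ge\ wh-\kappa\,e(T)-\kappa/3 .
\]
Thus $e(T)\ge\binom h2-2/3$, and $T$ is a clique.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm hard}]
The instance has at most $wd=C_pd^7$ points, and $0<\Gamma\le C_pd^7$. Let
$c_p\equiv\kappa/(3C_p)$. If the graph has a clique of size $h$, the optimum is
at most $\Gamma$, so any $(1+c_p/d^7)$-approximate subspace costs at most
$\Gamma+\kappa/3$. Lemma~\ref{lem round} then recovers a clique of size $h$ from
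that subspace. If there is no such clique, the same lemma shows that every
subspace costs more than $\Gamma+\kappa/3$. Either way, testing whether the set
$T$ of the lemma is a clique of size $h$ decides the \textsf{Clique} instance.
\end{proof}

\end{document}
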